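# Coexisting planar clusters must spiral: non-coexistence beyond the half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klausen and Kravitz, and then Timár, showed that an invariant percolation in the Euclidean plane with finitely many infinite clusters cannot have infinite primal and dual clusters in the same half-plane. Timár showed that the hyperbolic plane behaves in the opposite way. We strengthen these results in three ways. First, if a Euclidean percolation has no preferred axis and both it and its dual percolate, then neither percolates in any given proper simply connected domain. Second, without any rotational symmetry, "finitely many infinite clusters" can be relaxed to "$o(r)$ infinite clusters meet the ball of radius $r$". Under a first moment assumption this condition is necessary and sufficient. Third, in the hyperbolic plane, coexistence forces every infinite path to converge to the ideal boundary.

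## 1. Introduction

### 1.1 Setting

Let $X$ be the Euclidean plane $\mathbb C$ or the hyperbolic plane $\mathbb H^2$ (the Poincaré disc), and let $B_r$ be the ball of radius $r$ about $0$.

A *configuration* $\xi=(G,G^\star,\omega)$ consists of a pair of dual connected graphs drawn in $X$ and a spanning subgraph $\omega$ of $G$. Faces are bounded, each compact set meets finitely many vertices and edges, and edges may be arbitrary arcs. The dual configuration $\omega^\star\subset G^\star$ consists of the duals of the edges not in $\omega$.

Throughout, $\xi$ is random and satisfies two standing assumptions.

* Its law is invariant under a group $\mathfrak G$ of orientation-preserving isometries. If $X=\mathbb H^2$, then $\mathfrak G$ is the group of all of them. If $X=\mathbb C$, then $\mathfrak G$ is any such group containing two independent translations.
* The expected number of vertices of $G$ and $G^\star$ in a bounded set is finite.

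This covers translation-invariant percolation on $\mathbb Z^2$. It also covers the unimodular random maps with dual of [T], where finite intensity is what allows mass transport on $G$ and $G^\star$. As in [T], the map is *parabolic* if $X=\mathbb C$ and *hyperbolic* if $X=\mathbb H^2$.

A *ray* is a proper injective path $[0,\infty)\to X$, and a *line* is a proper injective path $\mathbb R\to X$. A *primal ray* is an infinite self-avoiding path of $\omega$, and a *dual ray* is one of $\omega^\star$. The restriction of $\omega$ to a set $D$ has an infinite cluster exactly when $D$ contains a primal ray.

There is *coexistence in $D$* if $D$ contains rays of both kinds. Let $\mathcal C$ be the event of coexistence in $X$. The *winding* of a ray $P$ is a continuous branch of $\arg P(t)$, defined for large $t$.

### 1.2 Previous results

Zhang's classical argument excludes $\mathcal C$ on $\mathbb Z^2$ using positive association. Without positive association $\mathcal C$ can occur, even under finite energy [HM]. Consider the conditions:

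**(A)** $\omega$ has finitely many infinite clusters.

**(B)** $\omega$ is insertion and deletion tolerant.

Klausen and Kravitz [KK] proved that for ergodic translation-invariant percolation on $\mathbb Z^2$, either (A) or uniform finite energy excludes coexistence in a half-plane of rational slope. They also gave an example with infinitely many infinite clusters but none in the upper half-plane.

Timár [T, Theorem 1] proved the following dichotomy. *For an ergodic isometry-invariant percolation that satisfies $\mathcal C$ and one of (A), (B), coexistence in a fixed half-plane has probability $0$ if the map is parabolic and $1$ if it is hyperbolic.* His hyperbolic statement needs neither (A) nor (B). To our knowledge these are the strongest general non-coexistence results without a correlation inequality.

There is also related work on paths and ends.

* Ends of stationary planar clusters are studied in [BK2] and the recent preprints [E1, E2].
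* Asymptotic directions of stationary bi-infinite trajectories are studied in [CK].
* Tessler [Te] studied infinite paths in $\mathbb Z^2$ under ergodic laws invariant under quarter turns. We claim no priority for the special case of Theorem 1 concerning such paths and axis-parallel half-lines.
* Boundary limits of hyperbolic clusters are studied in [BS]. Czajkowski [Cz] showed that ends have one-point boundaries in the middle phase of Bernoulli percolation.

### 1.3 New results

For $X=\mathbb C$, let $\alpha(g)$ be the rotation angle of $g\in\mathfrak G$. A *preferred axis* is a measurable map $\ell$ from a $\mathfrak G$-invariant event of positive probability to $\mathbb R/\pi\mathbb Z$ such that
$$\ell(g\xi)=\ell(\xi)+\alpha(g)\qquad(g\in\mathfrak G).$$
A *preferred direction* is defined in the same way with $\mathbb R/2\pi\mathbb Z$.

If the translations in $\mathfrak G$ act ergodically, any such $\ell$ is almost surely constant. In that case there is no preferred axis as soon as $\mathfrak G$ contains a rotation by an angle outside $\pi\mathbb Z$. There is no preferred direction as soon as $\mathfrak G$ contains any nontrivial rotation.

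In particular, mixing isometry-invariant models have no preferred axis. Nor do ergodic models on $\mathbb Z^2$ that are invariant under a quarter turn.

**Theorem 1 (arbitrary domains).** *Let $X=\mathbb C$ and suppose there is no preferred axis. Let $K$ be any deterministic closed, connected, unbounded set. Almost surely on $\mathcal C$, every primal ray and every dual ray meets $K$ and has unbounded winding.*

*In particular, if $D\ne\mathbb C$ is a simply connected domain, then almost surely on $\mathcal C$ neither $\omega$ nor $\omega^\star$ has an infinite cluster in $D$.*

*If $\omega$ and $\omega^\star$ each have at most one infinite cluster almost surely, it suffices to assume that there is no preferred direction.*

Thus percolation of $\omega$ in, say, a slit plane excludes percolation of $\omega^\star$ in the whole plane. No positive association, finite energy or bound on the number of clusters is needed. For example, a self-dual, ergodic, quarter-turn invariant percolation on $\mathbb Z^2$ almost surely has no infinite cluster in any given proper simply connected domain.

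The next theorem uses only translation invariance. Let $N(r)$ be the number of infinite clusters of $\omega$ that meet $B_r$. Its second part uses the following condition, which is automatic on lattices.

**(I)** The expected number of edges of $G$ and $G^\star$ that meet any given bounded set is finite.

**Theorem 2 (exact criterion for half-planes).** *Let $X=\mathbb C$.*

*(a) Almost surely, if there is coexistence in some half-plane, then $\liminf_{r\to\infty}N(r)/r>0$.*

*(b) Under (I), almost surely exactly one of the following holds.*

* *(i) $N(r)/r\to0$, and there is no coexistence in any half-plane.*
* *(ii) $\liminf N(r)/r>0$, and there is a vector $b\neq0$ such that both $\omega$ and $\omega^\star$ contain rays with asymptotic direction $b$ and rays with asymptotic direction $-b$. Hence there is coexistence in every half-plane whose boundary is not parallel to $b$.*

**Theorem 3 (hyperbolic plane).** *Let $X=\mathbb H^2$. Almost surely on $\mathcal C$, every primal ray and every dual ray converges to a point of the ideal boundary, and there is coexistence in every half-plane.*

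The new part of Theorem 3 is the convergence of all rays. Our proof does not use the results of [T].

**Corollary 4.** *Suppose the law is invariant and ergodic under all isometries of $X$, and $\mathcal C$ holds almost surely.*

1. *Timár's dichotomy holds, for all half-planes simultaneously, with "(A) or (B)" replaced by the weaker assumption that $\liminf N(r)/r=0$ when $X=\mathbb C$. Under (I) this assumption is necessary: if it fails, there is almost surely coexistence in the upper half-plane of $\mathbb C$.*
2. *Suppose there is no preferred axis when $X=\mathbb C$, as is the case if the law is mixing. Then the map is parabolic if and only if all primal and dual rays have unbounded winding, and if and only if coexistence has probability zero in every simply connected domain $D\neq X$. It is hyperbolic if and only if all these rays have convergent winding.*

Section 6 gives examples showing that the hypotheses cannot be dropped, and that they cover models satisfying neither (A) nor (B). Routine measurability checks are omitted.

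## 2. Interfaces

The material in this section is essentially standard.

Fix a subgroup $\Gamma\le\mathfrak G$ as follows. If $X=\mathbb C$, it is a rank two lattice of translations. If $X=\mathbb H^2$, it is the fundamental group of a closed orientable hyperbolic surface. Fix a bounded fundamental domain $F$, a half-open parallelogram in the Euclidean case. Its $\Gamma$-translates are called *cells*.

The *mass transport principle* (MTP) [BLPS] states that, for a $\Gamma$-invariant random nonnegative transport, the expected mass sent from $F$ equals the expected mass received in $F$.

Replace each vertex of $\omega$ by a small disc and each edge of $\omega$ by a thin ribbon. This gives a closed regular neighbourhood $\hat\omega$ of $\omega$, disjoint from $\omega^\star$. Its boundary is a locally finite family of disjoint Jordan curves and lines. The lines are called *interfaces*. The two components of the complement of a line are its *sides*.

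An interface passes through a bi-infinite sequence of distinct corners $c_n$ of $G$. Write $v_n$ for the vertex of $c_n$, and $f_n$ for the dual vertex in its face. The *step* from $c_n$ to $c_{n+1}$ is of one of two kinds.

* A *primal step* follows an edge of $\omega$ from $v_n$ to $v_{n+1}$, and $f_{n+1}=f_n$.
* A *dual step* follows an edge of $\omega^\star$ from $f_n$ to $f_{n+1}$, and $v_{n+1}=v_n$.

So each interface has a primal walk and a dual walk, both tending to infinity in both time directions. Each edge is followed by at most two steps.

We take $\hat\omega$ so thin that $\hat\omega\setminus\omega$ has finite area, each interface stays within distance $1$ of its primal walk, and it passes $c_n$ within distance $1$ of $v_n$.

By planar duality, each component of $X\setminus\partial\hat\omega$ contains exactly one cluster, primal or dual. Every boundary curve separates $X$, so the clusters and the boundary curves are the vertices and edges of a tree. A Jordan curve encloses only finite clusters, whereas both clusters bordering an interface are infinite. Hence **the infinite clusters and the interfaces form a tree $\mathcal T$**. The event $\mathcal C$ holds exactly when $\mathcal T$ has an edge.

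**Lemma 5.** *(a) A closed Euclidean half-plane in which there is coexistence contains a tail of an interface.*

*(b) A cluster of degree at least three in $\mathcal T$ has at least three ends.*

*Proof.* (a) Join a primal ray and a dual ray in the half-plane $H$ by a segment whose interior misses both. The segment and the two tails form a line $L\subset H$, and one side $U$ of $L$ lies in $H$.

Some interface $\gamma$ separates the two rays. By the Schoenflies theorem, $\overline U$ contains arcs from one ray to the other outside any given compact set. Each such arc meets $\gamma$, so $\gamma\cap U$ is unbounded. Since $\gamma$ meets $L$ only in the segment, a tail of $\gamma$ lies in $U$.

(b) Take three interfaces bordering the cluster $C$, and join them by a compact tripod in the region between them. The tripod cuts this region into three parts. Each part is bordered by a tail of an interface, and so contains a tail of the corresponding walk in $C$. Deleting the finitely many vertices and edges that meet the tripod therefore leaves at least three infinite components of $C$. ∎

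Call $\eta\in\{\omega,\omega^\star\}$ *hyperfinite* if, using extra randomness, there are spanning subgraphs $\eta_j\subset\eta$ with the following properties. They are jointly $\Gamma$-invariant with $\xi$, they have only finite clusters, and $\mathbb P(e\in\eta_j\mid\xi)\to1$ for every edge $e$ of $\eta$.

**Lemma 6.** *If $\omega$ and $\omega^\star$ are hyperfinite, then almost surely on $\mathcal C$ the tree $\mathcal T$ is a finite, one-way infinite or two-way infinite path. This always applies when $X=\mathbb C$.*

*Proof.* We use the Burton–Keane argument [BK1] in a form that needs no bound on edge lengths. By Lemma 5(b), it suffices to show that a hyperfinite $\eta$ has no cluster with three or more ends. Suppose it has one with positive probability.

A *fork* is a finite connected vertex set $W$ in a cluster $C$ such that $C-W$ has at least three infinite components. Fix $d$ such that forks of diameter at most $d$ in $X$ exist with positive probability. Each of these meets only finitely many others. Give them independent uniform labels, and *select* a fork if its label is smaller than the labels of all the others it meets.

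Selected forks are disjoint. Locate each at a uniformly chosen vertex of it. The expected number $\lambda$ of selected forks located in $F$ satisfies $0<\lambda<\infty$.

If $W$ is selected, every infinite component of $C-W$ contains a selected fork. Otherwise infinitely many vertices would have $W$ as their unique nearest selected fork in the graph metric of $C$. This contradicts the MTP, because the vertices have finite intensity.

Take $\eta_j$ conditionally independent of these choices given $\xi$. Call a selected fork *intact* if all its $\eta$-edges lie in $\eta_j$. Call an intact fork $W$ *good* if its $\eta_j$-cluster contains intact forks in three different components of $C-W$. By dominated convergence, the expected number $\lambda_j$ of good forks located in $F$ tends to $\lambda$.

In each cluster of $\eta_j$, contract the intact forks and take a minimal tree connecting them. Its leaves are forks, and good forks have degree at least three in it. So at most half of the intact forks in the cluster are good. Let each good fork spread unit mass evenly over the intact forks of its $\eta_j$-cluster. The MTP gives $\lambda_j\le\lambda/2$, a contradiction.

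Finally, let $X=\mathbb C$. Take the grid formed by the cell boundaries of $j\Gamma$, shift it by a uniform element of $\Gamma/j\Gamma$, and delete the edges that meet it. This shows that $\omega$ and $\omega^\star$ are hyperfinite. ∎

## 3. Proof of Theorem 1

We assign to each ray a *spiral type*. On $\mathcal C$, all primal and dual rays have the same type. We then show that an atom in the law of this type produces a preferred axis.

### 3.1 Spiral types

For a ray $P$, the domain $\mathbb C\setminus P$ is the complement of an arc in the sphere, so it is connected and simply connected. A *lift* of $P$ is a continuous branch $w_P$ of $z\mapsto\arg(z-P(0))$ on this domain. It is unique up to a constant in $2\pi\mathbb Z$.

For $z,z'\notin P$,
$$w_P(z)-w_P(z')=-\mathop{\Delta}_{0\le t<\infty}\ \arg\frac{P(t)-z}{P(t)-z'},\tag{1}$$
where $\Delta$ denotes the total increment. Indeed, both sides are continuous in $z$, agree modulo $2\pi$, and vanish at $z=z'$. Also, for an orientation-preserving isometry $g$,
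$$w_P\circ g^{-1}+\alpha(g)\ \text{ is a lift of }gP.\tag{2}$$

Write $u\approx u'$ if $u(z)-u'(z)\to0$ as $z\to\infty$ off the curves involved. By (1), if $P'$ is a tail of $P$, then each lift of $P$ is $\approx$ to a lift of $P'$. So we may speak of the lifts of an end of a line. Formula (1) also shows that if two rays are joined by a proper homotopy, their lifts correspond in the same way off the image of the homotopy.

Two rays have the same *type* if the difference of their lifts is bounded near infinity. Since rays are nowhere dense and lifts are continuous, this is an equivalence relation. By (2), $\mathfrak G$ acts on types. Write $[P]$ for the type of $P$.

**Lemma 7.**

*(a) Let $S$ be a side of a line. There are a lift $w_S^-$ of one end of the line and a lift $w_S^+$ of the other such that*
$$w_S^+-w_S^-\approx2\pi\mathbf 1_S.$$
*The pair is unique up to $\approx$ and to adding the same multiple of $2\pi$ to both.*

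*(b) The difference of lifts of two disjoint rays has exactly two limit values at infinity. In particular, disjoint rays have the same type.*

*(c) If $S\subset S'$ are sides of disjoint lines, the pairs in (a) can be chosen so that, up to errors tending to zero at infinity,*
$$w_{S'}^-\le w_S^-\le w_S^+\le w_{S'}^+.$$

*(d) All rays that avoid a given closed, connected, unbounded set $K$ have the same type.*

*(e) A ray with bounded winding has the type of a straight half-line.*

*Proof.* (a) Split the line at a point $p$ into rays $P$ and $R$. The function $w_P-w_R$ takes values in $2\pi\mathbb Z$ and is constant on each side. By the Schoenflies theorem, there is a Jordan curve around $p$ that crosses each of $P$ and $R$ once. The difference of the two constants is, up to sign, the increment of $\arg(z-p)$ along this curve. So it equals $\pm2\pi$. This gives existence. Uniqueness follows because both sides are unbounded.

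(b) Join the rays by a segment whose interior misses both, and apply (a) to the resulting line.

(c) An arc across the strip between the two lines cuts the strip into unbounded parts $A$ and $B$. Name them so that $A$ is bordered by the end carrying $w_S^-$. Let $x$ and $y$ be lifts of the ends of $\partial S'$ that border $A$ and $B$, respectively. By (a) applied to $A$ and $B$, we can choose them so that
$$w_S^--x\approx\pm2\pi\mathbf 1_A,\qquad y-w_S^+\approx\pm2\pi\mathbf 1_B.$$
If the first sign were negative, then $w_S^+-x\approx2\pi(\mathbf 1_S-\mathbf 1_A)$ would have three limit values, contrary to (b). So the first sign is positive, and likewise the second. Then $y-x\approx2\pi\mathbf 1_{S'}$, so $(x,y)$ is the required pair for $S'$.

(d) Let $P$ and $R$ avoid $K$. The set $P\cup R\cup\{\infty\}$ is a locally connected continuum in the sphere. Let $U$ be the component of its complement that contains $K$. Then $\infty\in\partial U$.

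The Carathéodory–Torhorst theorem says that a Riemann map onto a complementary domain of a nondegenerate locally connected continuum extends continuously to the closed disc (see [W, Ch. VI] and [P, Thm. 2.1]). The image of a radius ending at a preimage of $\infty$ is a ray in $U$. This ray is disjoint from both $P$ and $R$, so (b) applies.

(e) After changing an initial piece, we may assume that $P$ begins with a straight segment from a point $p$. Then a continuous branch $\theta(t)$ of $\arg(P(t)-p)$, $t>0$, satisfies $|\theta|\le M$ for some $M$. For each $k\in\mathbb Z$, the curve
$$t\mapsto\log|P(t)-p|+i(\theta(t)+2\pi k)$$
runs the whole length of the strip $|\operatorname{Im}\zeta-2\pi k|\le M$. It therefore separates the region above the strip from the region below it.

The image of $\mathbb C\setminus P$ under $z\mapsto\log|z-p|+iw_P(z)$ is connected and misses all these curves. Hence $w_P$ is bounded, as is a lift of a half-line. ∎

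On $\mathcal C$ there is an interface, and it is disjoint from $\omega$, from $\omega^\star$ and from the other interfaces. By Lemma 7(b), all primal rays, dual rays and ends of interfaces have one common type. Call it $\operatorname{type}(\xi)$.

### 3.2 The type has no atoms

**Proposition 8.** *Suppose $\mathbb P(\mathcal C,\ \operatorname{type}(\xi)=[\sigma])>0$ for some deterministic ray $\sigma$. Then there is a preferred axis. If $\omega$ and $\omega^\star$ each have at most one infinite cluster almost surely, then there is a preferred direction.*

*Proof.* Replace $\sigma$ by a locally finite polygonal ray in its complement. This does not change the type, and it makes a lift $w_\sigma$ locally bounded and defined almost everywhere.

Let $E_0$ be the event that $\mathcal C$ holds, $\mathcal T$ is a path and $\operatorname{type}(\xi)=[\sigma]$. By Lemma 6, $\mathbb P(E_0)>0$.

**Step 1: reduction to the stabilizer.** Let $\mathfrak G_0$ be the stabilizer of $[\sigma]$ in $\mathfrak G$. The events $gE_0$, for $g\in\mathfrak G/\mathfrak G_0$, are disjoint and equally likely. So there are finitely many of them.

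It suffices to construct a $\mathfrak G_0$-equivariant axis or direction $\ell_0$ on $E_0$. Indeed, $\ell(g\xi)=\ell_0(\xi)+\alpha(g)$ is then well defined and $\mathfrak G$-equivariant on $\bigcup_g gE_0$.

If $\mathfrak G_0$ consists of translations, take $\ell_0=0$. From now on, assume that $\mathfrak G_0$ contains a nontrivial rotation $\rho$.

**Step 2: an invariant average.** Let $\langle u\rangle_r$ be the mean of $u$ over the annulus $r\le|z|\le2r$. Suppose $u$ is bounded near infinity. Then bounded changes to $u$ on a set of finite area alter $\langle u\rangle_r$ by $o(1)$, so we may ignore such sets. Moreover,
$$\langle u\circ g\rangle_r-\langle u\rangle_r\to0\quad\text{for every isometry }g.\tag{3}$$

For $g\in\mathfrak G_0$, the function $u_g=w_\sigma\circ g-w_\sigma$ is bounded, by (2). We claim that
$$\langle u_g\rangle_r\to0\qquad(g\in\mathfrak G_0).\tag{4}$$
If $g$ is a rotation about $p$, the mean of $u_g$ over each annulus centred at $p$ is exactly zero, and (4) follows from (3). A translation $t\in\mathfrak G_0$ is the product of the rotations $t\rho$ and $\rho^{-1}$. So (4) for $t$ follows from (3) and the identity $u_{gh}=u_g\circ h+u_h$.

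On $E_0$, for a lift $w$ of an end of an interface, define the real number
$$\Phi(w)=\limsup_{r\to\infty}\langle w-w_\sigma\rangle_r.$$
The functional $\Phi$ is monotone, respects $\approx$, and satisfies $\Phi(w+c)=\Phi(w)+c$. By (3) and (4),
$$\Phi\big(w\circ g^{-1}+\alpha(g)\big)=\Phi(w)+\alpha(g)\qquad(g\in\mathfrak G_0).\tag{5}$$

The values of $\Phi$ do not depend on the choice of $\hat\omega$. Indeed, two drawings of an interface can be pushed through their collars onto a common curve closer to $\omega$. So they are properly homotopic within a set of finite area, and off this set their lifts agree up to $\approx$.

**Step 3: an arc for each side.** For a side $S$ of an interface, put
$$a(S)=\Phi(w_S^+)-\Phi(w_S^-)\in[0,2\pi],\qquad m(S)=\frac{\Phi(w_S^+)+\Phi(w_S^-)}2\in\mathbb R/2\pi\mathbb Z.$$
These are well defined by Lemma 7(a). By (2) and (5), for $g\in\mathfrak G_0$,
$$a(gS)=a(S),\qquad m(gS)=m(S)+\alpha(g).$$
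If $S\subset S'$, Lemma 7(c) shows that the intervals $[\Phi(w^-),\Phi(w^+)]$ for $S$ and $S'$ can be taken nested. Hence
$$\operatorname{dist}\big(m(S),m(S')\big)\le\tfrac12\big(a(S')-a(S)\big).\tag{6}$$

If the infinite primal and dual clusters are unique, there is just one interface. The value of $m$ on its primal side is then the required direction.

**Step 4: the axis.** In general, let $a_*=\inf_Sa(S)$ and
$$\mathcal M=\bigcap_{\varepsilon>0}\overline{\{m(S):a(S)\le a_*+\varepsilon\}}.$$
This set is nonempty by compactness.

Since $\mathcal T$ is a path, the sides of the interfaces form two chains under inclusion, one for each direction along the path. By (6), for each $\varepsilon>0$ the set $\mathcal M$ is covered by two sets of diameter at most $\varepsilon/2$. Therefore $\mathcal M=\{m_1,m_2\}$, possibly with $m_1=m_2$.

The set $\mathcal M$ is $\mathfrak G_0$-equivariant, and so is
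$$\ell_0=\tfrac12(m_1+m_2)\in\mathbb R/\pi\mathbb Z.\qquad∎$$

*Proof of Theorem 1.* If no ray avoids $K$, the assertion about $K$ is trivial. Otherwise fix a ray $\sigma$ avoiding $K$. By Lemma 7(d), if $\mathcal C$ holds and some primal or dual ray avoids $K$, then $\operatorname{type}(\xi)=[\sigma]$. This has probability zero by Proposition 8.

The assertion about winding follows in the same way from Lemma 7(e).

Finally, every component of the complement of a simply connected domain $D\ne\mathbb C$ is closed and unbounded. Take one of them as $K$. ∎

## 4. Proof of Theorem 2

After a linear change of coordinates we may assume that $\Gamma=\mathbb Z^2$ and $F=[0,1)^2$.

### 4.1 Part (a)

Consider each interface with both of its orientations. For an oriented interface $\gamma$, the set
$$U(\gamma)=\{u\in\mathbb R^2:\ \inf_{n\ge0}u\cdot v_n>-\infty\}$$
is a convex cone. It is unchanged by translating $\gamma$ or shifting its indices. By Lemma 5(a), coexistence in some half-plane implies that $U(\gamma)\ne\{0\}$ for some $\gamma$.

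For each such $\gamma$, choose a unit vector $u\in U(\gamma)$ by a fixed rule. If the cone has interior, take the first member of a fixed dense sequence that lies in it. Otherwise take the lexicographically largest of its one or two unit vectors.

Put $s_n=u\cdot v_n$ and $M_n=\inf_{k\ge n}s_k$. The sequence $(M_n)_{n\in\mathbb Z}$ is finite and nondecreasing. Say that $\gamma$ *$\delta$-marks* $v_n$ if one of the following holds:

1. $M_{n+1}\ge M_n+\delta$;
2. the whole sequence $(M_k)_{k\in\mathbb Z}$ is constant, and $s_n\le M_n+1$.

Every $\gamma$ with $U(\gamma)\ne\{0\}$ $\delta$-marks some vertex for some rational $\delta>0$.

At a mark of the first kind we have $s_n=M_n$, and these values are $\delta$-separated for different $n$. So $\gamma$ makes at most $2r/\delta+1$ such marks in $B_r$. Its marks of the second kind lie in a strip of width one. In either case, for $r\ge1$, the marks of $\gamma$ occupy at most $C_\delta r$ of the cells contained in $B_r$.

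The cells that contain a $\delta$-marked vertex form a stationary random subset of $\mathbb Z^2$. By the pointwise ergodic theorem, this subset almost surely has positive density whenever it is nonempty. In that case there is a random $c>0$ such that, for all large $r$, at least $cr$ oriented interfaces have a primal vertex in $B_r$.

By Lemma 6, each primal cluster borders at most four oriented interfaces. Hence $\liminf N(r)/r>0$. ∎

### 4.2 Part (b)

We treat motion along an interface as a measure-preserving system, as is done for trajectories in [CK].

Orient each interface with its primal side on the left. Define a measure on pairs $(\xi,c)$ by
$$\mu(A)=\mathbb E\,\#\{c:\ c\text{ is a corner of an interface, its vertex lies in }F,\ (\xi,c)\in A\}.$$
By (I), $\mu$ is finite. Let $\tau$ advance $c$ by one step and then translate by the integer vector that returns its vertex to $F$. The map $\tau$ is invertible, and it preserves $\mu$ by the MTP.

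Let $d_n$ be the diameter of the edge followed at step $n$. This edge meets at least $d_n/2$ cells. Let each step send unit mass from the cell of $v_n$ to every cell that its edge meets. The MTP and (I) give $\int d_0\,d\mu<\infty$.

By Birkhoff's theorem, $d_n=o(|n|)$, and there are invariant vectors $b,b'$ with
$$v_n/n\to b,\qquad f_n/n\to b'\qquad(n\to\pm\infty).$$
The sequence $f_n-v_n$ is stationary, so $b=b'$. Call $b$ the *drift* of the interface.

Suppose some interface has drift $b\ne0$. Its primal and dual walks then contain rays with asymptotic directions $b$ and $-b$. Together with part (a), this gives (ii).

Now restrict to the invariant event that all drifts vanish. By part (a), it remains to prove that $N(r)=o(r)$ almost surely on this event.

**Recurrence.** We use Atkinson's theorem [At], applied to each ergodic component, in the following form.

> Let $\tau$ be an invertible transformation preserving a finite measure on a standard Borel space. Let $\varphi$ be an integrable integer-valued function whose ergodic averages tend to zero. For every measurable $A$ and almost every $x\in A$, there is $n\ge1$ with $\tau^nx\in A$ and $\sum_{k<n}\varphi(\tau^kx)=0$.

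Take $\varphi=\lfloor\operatorname{Im}v_1\rfloor-\lfloor\operatorname{Im}v_0\rfloor$. For each $j\in\mathbb Z$, take for $A$ the set on which step $0$ is primal and its edge meets $\{\operatorname{Im}z=j\}$. It follows that, almost surely, every primal step of an interface that meets the real axis is followed by a later one on the same interface that meets it.

**Few interfaces meet a segment.** We count last visits, as in the Kesten–Spitzer–Whitman theorem on the range of a random walk.

Let $Z_k$ be the number of primal interface steps that meet $[k,k+1]\subset\mathbb R$. Let $Z_k^L$ count those among them after which no primal step of the same interface meets $[k-L,k+L]$. Then $Z_0$ is integrable. By recurrence, $Z_0^L\downarrow0$ as $L\to\infty$.

For each interface whose primal walk meets $[-n,n]$, take the last primal step that does so. This shows that the number of such interfaces is at most
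$$\sum_{|k|\le n-L}Z_k^L+\sum_{n-L<|k|\le n}Z_k.$$
Divide by $2n$ and let $n\to\infty$. By Birkhoff's theorem, the bound tends to the conditional expectation of $Z_0^L$ given the events invariant under the horizontal shift. That conditional expectation tends to zero almost surely as $L\to\infty$.

The same argument applies vertically. For $x\in\mathbb Z^2$, let $Y_n(x)$ be the number of interfaces whose primal walk meets the cross $x+([-n,n]\cup i[-n,n])$. We have shown that $Y_n(x)=o(n)$ almost surely.

**Few interfaces meet a ball.** Fix $\varepsilon>0$. Call $x$ *$m$-good* if $Y_n(x)\le\varepsilon n$ for all $n\ge m$. Almost surely the origin is $m$-good for some $m$. By Birkhoff's theorem, the $m$-good sites then have positive density on each of the four half-axes.

So for every large integer $r$, each half-axis contains an $m$-good site at distance in $(r,2r]$ from $0$. The four crosses with $n=2r$ centred at these sites cover the boundary of a rectangle surrounding $B_r$. Hence at most $8\varepsilon r$ interfaces have a primal walk meeting $B_r$.

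Finally, suppose $N(r)\ge2$. Each infinite primal cluster meeting $B_r$ borders an interface that separates it from another such cluster. This interface meets $B_r$, so its primal walk meets $B_{r+1}$. Different primal clusters give different interfaces. Thus $\limsup N(r)/r\le8\varepsilon$, and (i) follows. ∎

## 5. Proof of Theorem 3

**Step 1: almost surely on $\mathcal C$, some half-plane contains a primal or a dual ray.**

Suppose not. Condition on the invariant event that $\mathcal C$ holds and no half-plane contains such a ray. Following an idea of [T], we cut along sparse random geodesics.

The lifts of a closed geodesic of $\mathbb H^2/\Gamma$ form an infinite, locally finite, $\Gamma$-invariant family. Keep each independently with probability $1/j$, and delete all edges that meet a kept geodesic. Each remaining cluster of $\omega$ or $\omega^\star$ lies in a half-plane, so it is finite. Thus $\omega$ and $\omega^\star$ are hyperfinite, and $\mathcal T$ is a path by Lemma 6. We show that this contradicts the nonamenability of $\Gamma$.

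Orient $\mathcal T$ by a fair coin. Keep each interface independently with probability $\varepsilon$, and also keep the last interface if there is one. Locate corners at their vertices, and break ties using independent labels. For $x$ in the orbit $\Gamma\cdot0$, define:

* $\gamma(x)$, the interface that has the corner nearest to $x$;
* $\gamma'(x)$, the first kept interface at or after $\gamma(x)$;
* $c(x)$, the corner of $\gamma'(x)$ nearest to $x$.

By the MTP, each corner equals $c(x)$ for only finitely many $x$.

Now cut every step of every interface independently with probability $\delta$. Write $x\sim y$ if $c(x)$ and $c(y)$ lie in the same piece. This is a $\Gamma$-invariant random partition of the orbit into finite classes.

For fixed $x$ and $y$, only finitely many interfaces lie between $\gamma(x)$ and $\gamma(y)$. So $\mathbb P(\gamma'(x)=\gamma'(y))\to1$ as $\varepsilon\to0$. Choosing $\varepsilon$ small and then $\delta$ small makes $\mathbb P(x\not\sim y)$ arbitrarily small, for any given finite set of pairs.

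Identify the orbit with $\Gamma$. Let $\Sigma$ be a finite generating set, and let $\Pi$ be the class of the identity $e$. The MTP gives
$$\sum_{s\in\Sigma}\mathbb P(e\not\sim s)=\mathbb E\sum_{s\in\Sigma}\frac{|\Pi s\setminus\Pi|}{|\Pi|}.$$
Since $\Gamma$ is nonamenable, the right side is bounded below by a positive constant independent of $\varepsilon$ and $\delta$. This is a contradiction.

**Step 2: almost surely, if some half-plane contains a primal ray, then all do.**

Compare [BS, §4], and the nesting argument in [KK, §2]. Let $E(H)$ be the event that $H$ contains a primal ray. All these events have the same probability. If $H\subset H'$, then $E(H)\subset E(H')$, so the two events agree almost surely.

Any two hyperbolic half-planes are linked by a chain $H\supset H_1\subset H_2\supset H_3\subset H'$. So the events $E(H)$ agree almost surely over the countable family of half-planes whose ideal endpoints are at rational angles. Every half-plane contains a member of this family and is contained in one. This proves the claim.

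**Step 3: if every half-plane contains a primal ray, then every dual ray converges.**

Suppose the winding of a dual ray has no finite limit. Then there is a sector $\{\theta_1\le\arg z\le\theta_2\}$ of the disc, with $0<\theta_2-\theta_1<\pi$, that the ray crosses from one bounding radius to the other at arbitrarily late times.

The interior of the sector contains a half-plane, and hence a primal ray. Together with the segment from $0$ to its starting point, this primal ray separates the two radii within the sector. Late crossings miss the segment, so they meet the primal ray. This is impossible.

**Conclusion.** Steps 2 and 3 also hold with primal and dual interchanged. By Steps 1 and 2, rays of one kind occur in every half-plane. By Step 3, all rays of the other kind converge. On $\mathcal C$ there is such a ray, and a tail of it lies in a half-plane. Applying Steps 2 and 3 once more completes the proof. ∎

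## 6. Proof of Corollary 4, and examples

*Proof of Corollary 4.* Let $X=\mathbb C$. Condition (A) makes $N(r)$ bounded. Condition (B) implies (A): joining three infinite clusters by finitely many edges would create a cluster with at least three ends, which the proof of Lemma 6 excludes. So the new assumption is weaker than (A) or (B). The dichotomy under this assumption follows from Theorems 2(a) and 3.

Suppose that (I) holds and the assumption fails. By ergodicity, alternative (ii) of Theorem 2 holds almost surely. Coexistence then fails in at most two of the half-planes with $0$ on their boundary. By Fubini's theorem and rotation invariance, it holds almost surely in each fixed one. This proves part 1.

Part 2 follows from Theorems 1 and 3, whose conclusions exclude each other. ∎

**Example 1: the set $K$.** The uniform spanning tree of $\mathbb Z^2$ is one-ended, self-dual, ergodic and invariant under quarter turns [LP, Ch. 10]. So $\mathcal C$ can hold almost surely without a preferred axis. In Theorem 1, $K$ must be unbounded, since tails of rays avoid bounded sets. It also cannot be allowed to depend on $\xi$, since primal rays avoid dual rays.

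**Example 2: the symmetry assumptions.** The union of all horizontal lines of $\mathbb Z^2$ is ergodic and invariant under a half turn. So a half turn does not suffice in Theorem 1 without uniqueness.

Next, let each vertex of $\mathbb Z^2$ independently open its north or its east edge, with equal probabilities. Primal paths are coalescing random walks with direction $(1,1)$, and dual paths are coalescing random walks with direction $(-1,-1)$. There is one infinite cluster of each kind. There is coexistence in every wedge that contains both directions in its interior.

So even under (A), Theorem 1 fails without a symmetry assumption. Also, the half-planes in Theorem 2(a) cannot be replaced by wedges of any angle greater than $\pi$.

**Example 3: models outside (A) and (B).** In the uniform spanning tree of $\mathbb Z^2$, let $h(x)$ be the height of the finite tree of descendants of $x$. Choose $k_1<k_2<\cdots$ with $\mathbb P(h(0)\ge k_j)\le10^{-j}$.

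The vertices with $h\ge k_j$ span an infinite subtree $T_j$, and $T_{j+1}\subset T_j$. Let $L_j$ be the boundary of the $\ell^\infty$-neighbourhood of $T_j$ of radius $2^{-j-1}$. The $L_j$ are disjoint lines.

For each unit square, let $J$ be the largest $j$ such that $T_j$ contains one of its four vertices, with $J=0$ if there is none. Subdivide the square by a grid of mesh $2^{-J-1}$, and let $G$ be the union of these grids. Draw $G^\star$ by joining centres of faces to midpoints of edges.

Since $\sum_j4^j10^{-j}<\infty$, condition (I) holds. Each $L_j$ lies in $G$. Let the edges of $\omega$ be those of $\bigcup_jL_j$.

This model is ergodic and invariant under quarter turns, so it has no preferred axis. It has infinitely many infinite clusters, so (A) and (B) both fail. Theorem 1 applies to it, and Theorem 2(b) then gives $N(r)=o(r)$.

Now shift the model by a uniform point of $[0,1)^2$ and apply a uniform element of $O(2)$. The result is an ergodic isometry-invariant model with the same properties, since a preferred axis for it would restrict to one for the original model. Both parts of Corollary 4 apply to this model, whereas [T, Theorem 1] does not.
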